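\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{follow}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf On the absolute continuity of the spectrum\\[2pt] of 3D crystals with a planar defect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
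We study the operator $\eps^{-1}(-\Delta+V)$ in $\R^3$. Each coefficient is the sum of a triply periodic function and of a defect, which is periodic in two directions and decays superexponentially in the third. Nothing is assumed to be small, and the coefficients may be discontinuous. We prove that, at every energy, the quasi-momenta of the guided states lie on countably many analytic arcs, and that the spectrum is purely absolutely continuous. In particular the defect creates no bound state. For a periodic background such results were known in dimension two only.
\end{abstract}

\section{Introduction}

A defect layer inserted in a crystal can carry waves at energies for which the crystal itself is opaque. This is the principle of soft waveguides, and the appearance of new spectrum in the gaps is well established \cite{AS,KO}. Whether these waves actually travel is another matter. If one of their dispersion relations were constant, the operator would have an eigenvalue of infinite multiplicity, and the guide would store energy instead of transporting it. To exclude this, and more generally to prove that the spectrum is absolutely continuous, is a standing problem in the theory of periodic operators; see \cite[\S 9]{Ku} and the introduction of \cite{HR}.

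Without the defect, absolute continuity is the theorem of Thomas \cite{T}, obtained by giving the quasi-momentum a large imaginary part. For a periodic guide in a \emph{homogeneous} medium it was proved by Filonov and Klopp \cite{FK,FK2}, and ballistic transport along the guide was recently established in \cite{BDKMY}. For a guide in a \emph{periodic} medium, the results we know of are two-dimensional. Hoang and Radosz \cite{HR} proved that a line defect in a planar crystal creates no eigenvalue. Filonov \cite{F} obtained absolute continuity in the plane for superexponentially decaying defects. In this paper we solve the problem for planar defects in three-dimensional crystals.

Our setting is close to that of the analysis by Bentosela, Bourrely, Dermenjian and Soccorsi \cite{BBDS} of a weak biperiodic potential in free space at low energy. They write the Birman--Schwinger operator of each fiber as a rank one term plus a uniformly bounded remainder. The rank one term belongs to the only transversal momentum that can become real, and its size is the inverse of the transversal velocity. It decides alone whether there is a guided state, and this confines the guided quasi-momenta to an analytic curve. A similar splitting arises for a periodic background, at any energy and any coupling. When the quasi-momentum acquires an imaginary part $\tau$, each transversal momentum which crosses the real axis leaves a rank one term, and the remainder is $O(1/\tau)$. We obtain these terms as residues, by the contour deformation of \cite{HR}. Everything then depends on showing that they are small too.

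This is where the dimension matters. The term attached to a transversal momentum $\xi$ may be exponentially large in $|\im\xi|$, and it blows up when $\xi$ collides with another momentum. In the plane, the momenta are confined between fixed horizontal lines. In $\R^3$ there are no such lines: a horizontal strip of fixed width contains about $\tau$ momenta per period, and their positions are known a priori up to $O(1/\tau)$ only. Our main observation is that the imaginary parts of the free momenta are the minor semi-axes of confocal ellipses through the points of the reciprocal lattice, and therefore decrease with $\tau$. A true momentum can move away from the real axis only by passing from one free momentum to another. We bound the total gain from such passages by counting. We then show that collisions are avoided along a sequence $\tau_j\to\infty$. The distinction between resonant and non-resonant momenta, and the reduction of the former to Hill operators, are classical; see \cite{BKT,Ka}.

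\subsection{Settings and notations}

We write $x=(x_1,x')\in\R\times\R^2$. Let $\cL\subset\R^2$ be a lattice, $\cL^\perp$ its reciprocal lattice, and $\cS:=\R^2/\cL$. We consider the selfadjoint operator
$$
H:=\eps^{-1}(-\Delta+V)\quad\mbox{in }L^2(\R^3,\eps\,dx),\qquad \eps=\eps_0+\eps_1,\quad V=V_0+V_1,
$$
with domain $H^2(\R^3)$. The functions $\eps_0,\eps_1,V_0,V_1$ are real and bounded, and $\eps$ and $\eps_0$ have positive lower bounds. The choice $\eps=\eps_0=1$ gives the Schr\"odinger operator, and $V=0$ gives the Helmholtz operator of \cite{HR}. We assume:
\begin{enumerate}[({A}1)]
\item $\eps_0$ and $V_0$ are $2\pi\Z\times\cL$-periodic and belong to $H^\sigma_{\rm loc}(\R^3)$ for some $\sigma\in(0,1]$.
\item $\eps_1$ and $V_1$ are $\cL$-periodic in $x'$, and are $O(e^{-a|x_1|})$ for every $a>0$.
\end{enumerate}
The regularity in (A1) holds for all bounded functions of locally bounded variation, hence for piecewise constant media with Lipschitz interfaces. The geometry covers a defect along any lattice plane of a $\Z^3$-periodic medium. Indeed the normal to such a plane contains a lattice vector, and it suffices to rotate and rescale.

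By the Bloch--Floquet transform in $x'$, $H$ is the direct integral over $k=(k_2,k_3)\in\R^2/\cL^\perp$ of the operators
$$
H(k):=\eps^{-1}\left(-\partial_1^2+(-i\nabla'+k)^2+V\right)\quad\mbox{in }L^2(\R\times\cS,\eps\,dx).
$$
A \emph{guided state} is an eigenfunction of some $H(k)$. We denote by $\mathcal C(E)$ the set of $k\in\R^2$ for which $E$ is an eigenvalue of $H(k)$.

Fix a bounded function $W(x_1)>0$, decaying faster than any exponential, such that $|\eps_1|+|V_1|\le W^2$. In $\cH:=L^2(\R\times\cS)$ we put
$$
L_0(k,E):=-\partial_1^2+(-i\nabla'+k)^2+V_0-E\eps_0,\qquad J(E):=(V_1-E\eps_1)W^{-2},
$$
and $L(k,E):=L_0(k,E)+WJ(E)W=\eps\,(H(k)-E)$. For real $k$ and $\im E>0$, the Birman--Schwinger operator $\Gamma(k,E):=WL_0(k,E)^{-1}W$ satisfies
\begin{equation}\label{res}
WL(k,E)^{-1}W\,\bigl(1+J(E)\Gamma(k,E)\bigr)=\Gamma(k,E).
\end{equation}

\subsection{Statement of the main results}

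We call $Z\subset\R^2\times\R$ \emph{thin} if it is covered by countably many sets of the form $\{(k,E)\in B\times I:\ f(k,E)=0\}$. Here $B$ is an open disc, $I$ is an open interval, $f$ is real analytic, and $f(\cdot,E)\not\equiv0$ for \emph{every} $E\in I$.

\begin{theorem}\label{thm-a}
Assume (A1) and (A2). There is a thin set $Z$ such that, for all real $(k,E)\notin Z$, the function $\lambda\mapsto WL(k,\lambda)^{-1}W$ extends holomorphically from $\im\lambda>0$ to a neighborhood of $E$. For every $E\in\R$, the set $\mathcal C(E)$ is contained in a countable union of real analytic arcs.
\end{theorem}

The energy $E$ may lie in a gap of the crystal, in a band, or at a band edge. Theorem \ref{thm-a} leads to our main result.

\begin{theorem}\label{thm-b}
Assume (A1) and (A2). Then the spectrum of $H$ is purely absolutely continuous. In particular $H$ has no eigenvalue.
\end{theorem}

The first part of the next statement is the three-dimensional counterpart of the theorem of \cite{F}. The second concerns surface states.

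\begin{follow}\label{cor}
Assume (A1) and (A2). The following operators have purely absolutely continuous spectrum:
\begin{enumerate}[(i)]
\item $-\operatorname{div}g\nabla+V$ in $L^2(\R^3)$, where $g=g_0+g_1>0$, the function $g_0\in C^3$ is positive and $2\pi\Z\times\cL$-periodic, and $g_1\in C^2$ satisfies (A2) together with its derivatives of order at most two;
\item $\eps^{-1}(-\Delta+V)$ in the half-space $\{x_1>0\}$ with the Dirichlet or the Neumann condition, provided $\eps_0$ and $V_0$ are even in $x_1$.
\end{enumerate}
\end{follow}

We do not treat line defects in $\R^3$, the Maxwell system, or planes whose normal contains no period of the crystal.

\subsection{Outline}

Section \ref{sec-basic} represents $\Gamma(k,E)$ as an integral over the transversal momentum and locates the poles of the integrand. Section \ref{sec-inv}, the core of the paper, follows these poles for complex $k$ and deduces the invertibility of $1+J\Gamma$. The results stated above are proved in Section \ref{sec-proofs}. Two appendices contain the proofs of Lemmas \ref{lm-dich} and \ref{lm-hill}.

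\section{Basic properties of $\Gamma(k,E)$}\label{sec-basic}

\subsection{Integral representation}

Let $\T:=(\R/2\pi\Z)\times\cS$. For $(\xi,k,E)\in\C\times\C^2\times\C$ we define, on $H^2(\T)\subset L^2(\T)$,
$$
A(\xi,k,E):=(-i\partial_1+\xi)^2+(-i\nabla'+k)^2+V_0-E\eps_0 .
$$
Squares and dot products of complex vectors are always bilinear. Define $F(\xi):\cH\to L^2(\T)$ by
$$
(F(\xi)f)(x):=\sum_{l\in\Z}e^{-i\xi(x_1+2\pi l)}(Wf)(x_1+2\pi l,x').
$$
By the decay of $W$, the function $F$ is entire and is bounded on every horizontal strip. Where $A$ is invertible, the operator
$$
\cR(\xi,k,E):=F(\bar\xi)^*A(\xi,k,E)^{-1}F(\xi)
$$
is compact, holomorphic in all the variables, and $1$-periodic in $\xi$. The Bloch--Floquet transform in $x_1$ gives
\begin{equation}\label{int}
\Gamma(k,E)=\int_0^1\cR(\xi,k,E)\,d\xi,\qquad k\in\R^2,\ \im E>0.
\end{equation}

We recall some standard facts on holomorphic families of Fredholm operators of index zero; see \cite{GS}. Near each point there is a scalar holomorphic function which vanishes exactly where the operator is not invertible, namely the determinant of a finite Schur complement. We call it a \emph{local determinant}.

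We say that $\xi$ is a \emph{root} at $(k,E)$ if $A(\xi,k,E)$ is not invertible. The set of roots is invariant under $\xi\mapsto\xi+1$. The multiplicity of a root is its order as a zero of a local determinant in the variable $\xi$, and does not depend on the choice of the latter. Suppose that $\ker A$ and $\ker A^*$ are spanned by unit vectors $\psi$ and $\psi^*$, and that $\langle\partial_\xi A\,\psi,\psi^*\rangle\ne0$. Then the root is simple, and the residue of $A^{-1}$ is the rank one operator
\begin{equation}\label{rk1}
\Res A^{-1}=\frac{\langle\,\cdot\,,\psi^*\rangle\,\psi}{\langle\partial_\xi A\,\psi,\psi^*\rangle}.
\end{equation}
The denominator is the Feynman--Hellmann expression for the transversal velocity.

\subsection{Admissible quasi-momenta}

From here to the end of Section \ref{sec-inv}, $E\in\R$ is fixed. We rotate the $x'$-plane so that the $x_2$-axis contains a nonzero vector of $\cL$. Let $\Lambda:=\Z\times\cL^\perp$. For $q=(q_1,q_2,q_3)\in\Lambda$, the coordinate $q_2$ then ranges over a discrete subgroup of $\R$, and $\Lambda\cap\{q_2=0\}=\Z\times\{0\}\times\ell\Z$ for some $\ell>0$. We write
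$$
V_0-E\eps_0=U-\mu,\qquad U=\sum_{q\in\Lambda\setminus\{0\}}\hat U(q)e^{iq\cdot x},\qquad M:=\|U\|_\infty+1,
$$
with $\mu\in\R$.

Let $k\in\R^2$, $\tau\ge0$ and $\Lambda_k:=\Lambda+(0,k)$. In the Fourier basis, $A(\xi,(k_2+i\tau,k_3),E)$ is the operator $D+U$ in $l^2(\Lambda_k)$. Here $U$ is the convolution by $\hat U$, and $D$ is the multiplication by
$$
d_n:=\zeta_n\cdot\zeta_n-\mu,\qquad \zeta_n:=(n_1+\xi,\ n_2+i\tau,\ n_3),\qquad n\in\Lambda_k.
$$
With the notations
$$
\beta:=\im\xi,\qquad p:=n_1+\re\xi,\qquad \rho:=(\beta^2+\tau^2)^{1/2},
$$
we have
\begin{equation}\label{dn}
\re d_n=p^2+n_2^2+n_3^2-\rho^2-\mu,\qquad \im d_n=2(\beta p+\tau n_2).
\end{equation}
Suppose that $\delta_0:=\min_{n\in\Lambda_k}|n_2|$ is positive. Then $|d_n|\ge2\delta_0\tau$ for real $\xi$, and we get Thomas' estimate
\begin{equation}\label{thomas}
\|(D+U)^{-1}\|\le(\delta_0\tau)^{-1},\qquad \xi\in\R,\quad \tau\ge\tau_0:=M/\delta_0 .
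\end{equation}

Fix $k_3\in\R$. By \eqref{thomas}, the set of $(z,\xi)$ such that $\xi$ is a root at $((z,k_3),E)$ is not the whole of $\C^2$, so it is an analytic curve. It has at most countably many singular points, components of the form $\{z\}\times\C$, and points of the other components at which the tangent is parallel to the $\xi$-axis. Hence there is a countable set $X(k_3)\subset\C$ with the following property. If $z_0\notin X(k_3)$ and $\xi_0$ is a root at $z_0$, then near $(z_0,\xi_0)$ the curve is the graph of one holomorphic function $\xi(z)$, and the multiplicity of $\xi(z)$ is constant.

For a primitive vector $q$ of $\Lambda$ and $\kappa\in\C$, define the Hill operator $h_q(\kappa)$ in $l^2(\Z)$ by
$$
(h_q(\kappa)\phi)_j:=(2j\kappa+j^2|q|^2)\phi_j+\sum_{j'\in\Z}\hat U((j-j')q)\,\phi_{j'} .
$$
It has compact resolvent, and it is selfadjoint for real $\kappa$.

\begin{lemma}\label{lm-hill}
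There is a countable set $\Sigma_q\subset\C$ such that, for $\kappa\notin\Sigma_q$, all the eigenvalues of $h_q(\kappa)$ are algebraically simple.
\end{lemma}

The proof is in Appendix \ref{app-b}. We call $k\in\R^2$ \emph{admissible} for the energy $E$ if the following conditions hold for all $n,n'\in\Lambda_k$:
\begin{enumerate}[(G1)]
\item $n_3+n_3'\notin\ell\Q$ and $\ell n_3\notin\Sigma_{(0,0,\ell)}$;
\item $n_2+n_2'\neq0$;
\item $|n_2q_1|\,|q|/|q_3|\ne|\im\kappa|$ for all primitive $q=(q_1,0,q_3)\in\Lambda$ with $q_1q_3\ne0$ and all $\kappa\in\Sigma_q$;
\item the ray $k_2+i[0,\infty)$ does not meet $X(k_3)$.
\end{enumerate}
Condition (G1) excludes countably many $k_3$. For each $k_3$, the other conditions exclude countably many $k_2$. So admissible quasi-momenta are dense in $\R^2$.

We fix an admissible $k$ until the end of Section \ref{sec-inv}. Note that $\delta_0>0$ by (G2). A root at $((k_2+i\tau,k_3),E)$ is called a root \emph{at time} $\tau$. The positive constants $c$, $C$ and $R_0$ may depend on $k$, $E$ and the crystal.

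\subsection{Location of the roots}

For $K=(n_2,n_3)\in k+\cL^\perp$, the free transversal momenta $\pm\xi_K(\tau)$ are given by $\xi_K^2=\mu-(n_2+i\tau)^2-n_3^2$. Thus $d_n=(p+i\beta)^2-\xi_K^2$. Put $\beta_K(\tau):=|\im\xi_K(\tau)|$. If $\beta_K>0$, then $|\re\xi_K|=\tau|n_2|/\beta_K$, and the real part of the equation for $\xi_K^2$ becomes
\begin{equation}\label{ell}
\frac{n_2^2}{\beta_K^2}+\frac{n_3^2-\mu}{\beta_K^2+\tau^2}=1 .
\end{equation}
For $\mu=0$ these are the confocal ellipses mentioned in the introduction. If $n_3^2\ge\mu$, then $\xi_K^2\notin[0,\infty)$, so $\beta_K>0$. In this case the left side of \eqref{ell} is decreasing in $\beta_K$ and non-increasing in $\tau$. Therefore
\begin{equation}\label{mono}
\tau\mapsto\beta_K(\tau)\ \mbox{ is non-increasing if }\ n_3^2\ge\mu .
\end{equation}

Given $(\xi,\tau)$ and $L>0$, let $\cN_L:=\{n\in\Lambda_k:\ |d_n|\le L\}$, and let $P_L$ be the projection onto $l^2(\cN_L)$. A unit vector $\psi$ in the kernel of $D+U$, or of its adjoint $\bar D+U$, satisfies
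\begin{equation}\label{tail}
\|D\psi\|\le M,\qquad \|(1-P_L)\psi\|\le M/L .
\end{equation}
In particular $\cN_M\neq\emptyset$ if $\xi$ is a root.

\begin{lemma}\label{lm-free}
Let $R\ge R_0$, with $R_0$ large. If $R\le\rho\le2R$ and $|d_n|\le R^{1/2}$, then
\begin{equation}\label{size}
|(p,n_2,n_3)|\le3R,\qquad \delta_0\le|n_2|\le6|\beta|,
\end{equation}
and, with $K=(n_2,n_3)$,
\begin{equation}\label{tube}
\Bigl|\log\frac{\beta_K(\tau)}{|\beta|}\Bigr|\le C|d_n|\min\Bigl(\frac1{R|n_2|},\frac1{\beta^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{dn}. If $|\beta|\ge\tau$, then $\beta^2\ge R^2/2\ge R|n_2|/6$. If $|\beta|\le\tau$, then $|\beta p|\ge\tau|n_2|-R^{1/2}\ge R|n_2|/2$. In both cases $|n_2|\le6|\beta|$ and $|\beta|\,|p+i\beta|\ge R|n_2|/6$.

The product of the two numbers $p+i\beta\pm\xi_K$ is $d_n$, and one of them has modulus at least $|p+i\beta|$. So the other has modulus at most $|d_n|/|p+i\beta|$. Taking imaginary parts, we find
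$$
\Bigl|\frac{\beta_K}{|\beta|}-1\Bigr|\le\frac{|d_n|}{|\beta|\,|p+i\beta|}\le|d_n|\min\Bigl(\frac6{R|n_2|},\frac1{\beta^2}\Bigr).
$$
The right side is $O(R^{-1/2})$, and \eqref{tube} follows.
\end{proof}

The bound $\min|d_n|\le M$ at a root just fails to be sufficient for our purpose. The next lemma, proved in Appendix \ref{app-a}, improves it unless there is a resonance with a short lattice vector. It is the only place where the regularity in (A1) is used.

\begin{lemma}\label{lm-dich}
Let $R\ge R_0$, with $R_0$ large, and put $Q:=R^{1/10}$ and $L:=Q^{\sigma/3}$. Let $\xi$ be a root at time $\tau$, with $R\le\rho\le2R$. Then there is $n\in\cN_L$ such that either
\begin{enumerate}[(i)]
\item $|d_n|\le C/L$, or
\item for some $q\in\Lambda$ with $0<|q|\le Q$,
\begin{equation}\label{reson}
|\beta q_1+\tau q_2|\le L,\qquad |pq_1+n_2q_2+n_3q_3|\le Q^2 .
\end{equation}
\end{enumerate}
\end{lemma}

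\section{On the invertibility of $1+J\Gamma$}\label{sec-inv}

\subsection{Continuation along the ray}

A \emph{continuous root} on an interval is a continuous function $\xi(\tau)$ such that $\xi(\tau)$ is a root at time $\tau$ for each $\tau$. We write $\beta(\tau)$ and $\rho(\tau)$ accordingly. The argument rests on two propositions, which are proved in \S\ref{ss-drift} and \S\ref{ss-res}.

\begin{pr}\label{pr-drift}
If $\xi$ is a continuous root on $[\tau_1,\tau_2]\subset[0,\infty)$ and $\rho(\tau_1)\ge R_0$, with $R_0$ large, then
$$
|\beta(\tau_2)|\le|\beta(\tau_1)|\exp\bigl(C\rho(\tau_1)^{-\sigma/40}\bigr).
$$
\end{pr}

\begin{follow}\label{cor-cont}
Every root at a time $\tau_1\ge0$ continues analytically along the ray for all $\tau\ge\tau_1$, with constant multiplicity. For every continuous root on $[\tau_1,\infty)$, the function $\beta(\tau)$ has a finite limit $\beta_\infty\ne0$ as $\tau\to\infty$.
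\end{follow}

\begin{proof}
By (G4) a root continues locally with constant multiplicity. Suppose that it has been continued to $[\tau_1,\tau_*)$. Then $\beta$ is bounded there: either $\rho<R_0$ throughout, or Proposition \ref{pr-drift} applies from some time on. If $\tau_*<\infty$, then $\xi(\tau)$ has an accumulation point modulo $\Z$ as $\tau\uparrow\tau_*$, and this point is a root at time $\tau_*$. The graph through it given by (G4) extends $\xi$ beyond $\tau_*$.

As $\tau\to\infty$, Proposition \ref{pr-drift} gives $\limsup|\beta|\le\liminf|\beta|<\infty$. By \eqref{size}, $|\beta|\ge\delta_0/6$ for large $\tau$, so the sign of $\beta$ is eventually constant.
\end{proof}

\begin{pr}\label{pr-res}
Let $\xi_1,\dots,\xi_r$ be continuous roots on $[\tau_0,\infty)$. There is a sequence $\tau_j\to\infty$ such that each $\xi_a(\tau_j)$ is a simple root, at which $\|\Res A^{-1}\|=O(1/\tau_j)$.
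\end{pr}

We now draw the consequences. Let $z_0$ be a point of the ray $k_2+i[0,\infty)$, and write $\cR(\xi,z)$ for $\cR(\xi,(z,k_3),E)$. A \emph{branch} at $z_0$ is a holomorphic germ of the form
\begin{equation}\label{branch}
\tilde\Gamma(z)=\int_{i\gamma}^{1+i\gamma}\cR(\xi,z)\,d\xi+2\pi i\sum_{a=1}^r m_a\Res_{\xi=\xi_a(z)}\cR(\xi,z).
\end{equation}
Here the line $\im\xi=\gamma$ contains no root at $z_0$, the $\xi_a(z)$ are holomorphic germs of roots, and the $m_a$ are integers. By (G4) each residue is an integral over a fixed small circle, so it is holomorphic in $z$.

\begin{pr}\label{pr-inv}
Let $k$ be admissible for $E$.
\begin{enumerate}[(a)]
\item All the roots at $(k,E)$ are simple.
\item If $\tilde\Gamma$ is a branch at $k_2$, then $1+J(E)\tilde\Gamma(z)$ is invertible for all $z\ne k_2$ close enough to $k_2$.
\end{enumerate}
\end{pr}

\begin{proof}
Statement (a) follows from Corollary \ref{cor-cont} and Proposition \ref{pr-res}.

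We prove (b). By (G4), at each time a horizontal strip contains finitely many roots modulo $\Z$. So there are horizontal lines free of roots, and they remain so at nearby times. By the residue theorem, replacing the line in \eqref{branch} by another such line only changes the finite sum.

Divide $[0,\tau_0]$ into finitely many closed intervals, on each of which some fixed line is free of roots. At the beginning of each interval we rewrite the branch with this line. We then continue the finitely many $\xi_a$ by Corollary \ref{cor-cont}. For $\tau\ge\tau_0$ we can keep $\gamma=0$, by \eqref{thomas}. In this way $\tilde\Gamma$ continues to a holomorphic function with compact values on a connected neighborhood of the ray. For $\tau\ge\tau_0$ it is given by \eqref{branch}, with $\gamma=0$ and a fixed finite family of continuous roots.

Let $\tau_j$ be given by Proposition \ref{pr-res}. At $z=k_2+i\tau_j$ the integral is $O(1/\tau_j)$ by \eqref{thomas}. The residues are the rank one operators $F(\bar\xi_a)^*(\Res A^{-1})F(\xi_a)$. They are also $O(1/\tau_j)$, because $\im\xi_a$ stays bounded. Hence $1+J(E)\tilde\Gamma(k_2+i\tau_j)$ is invertible for large $j$, and the analytic Fredholm theorem gives (b).
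\end{proof}

\subsection{Proof of Proposition \ref{pr-drift}}\label{ss-drift}

We may assume that the interval $I:=(|\beta(\tau_1)|,|\beta(\tau_2)|)$ is not empty. For a level $b\in I$, let $\tau(b)$ be the first time at which $|\beta|=b$. The function $\tau(b)$ is increasing, and $\rho(\tau(b))\ge\rho(\tau_1)$. Put
$$
I_R:=\{b\in I:\ R\le\rho(\tau(b))<2R\},
$$
and let $\nu$ be the outer measure associated with $db/b$. It suffices to prove that
\begin{equation}\label{goal}
\nu(I_R)\le CR^{-\sigma/40},\qquad R\ge R_0,
\end{equation}
and to sum over $R=2^j\rho(\tau_1)$, $j\ge0$.

For each $b\in I_R$ we apply Lemma \ref{lm-dich} at time $\tau=\tau(b)$. We select a point $n\in\cN_L$, with $K=(n_2,n_3)$, and in case (ii) a vector $q$. Changing the signs of $\beta$, $p$ and $q_1$ simultaneously does not affect \eqref{dn} or \eqref{reson}, so we may compute as if $\beta=b$.

The following observation expresses that a free momentum can be used only once. Let $S\subset I_R$ be a set of levels with the same $K$, where $n_3^2\ge\mu$. Then
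\begin{equation}\label{once}
\sup_{b\in S}\Bigl|\log\frac{\beta_K(\tau(b))}{b}\Bigr|\le w\quad\Longrightarrow\quad\nu(S)\le2w .
\end{equation}
Indeed, for $b<b'$ in $S$, \eqref{mono} gives
$$
\log b'\le\log\beta_K(\tau(b'))+w\le\log\beta_K(\tau(b))+w\le\log b+2w .
$$

We split $I_R$ into four classes. Recall that $n_2$ ranges over an arithmetic progression which does not contain $0$. For fixed $n_2$, the coordinate $n_3$ ranges over a coset of $\ell\Z$. Also $|K|\le3R$ and $L\le Q$.

\medskip
\noindent\emph{Class 1: $|n_3|\le Q^3$.} By \eqref{tube}, $\beta_K^2+\tau^2\ge R^2/2$. So \eqref{ell} gives $|n_2^2/\beta_K^2-1|\le CQ^6/R^2$. Using \eqref{tube} again,
$$
\Bigl|\log\frac b{|n_2|}\Bigr|\le\frac{CQ^6}{R^2}+\frac{CL}{R|n_2|}.
$$
Summing over $n_2$, we see that this class has measure at most $C(Q^6+L\log R)/R$.

In the other three classes $|n_3|>Q^3$, so that $n_3^2\ge\mu$.

\medskip
\noindent\emph{Class 2: case (i) holds.} By \eqref{tube} and \eqref{once}, the levels with a given $K$ have measure at most $C/(LR|n_2|)$. There are $O(R)$ values of $n_3$ for each $n_2$. So this class has measure at most $CL^{-1}\log R$.

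\medskip
\noindent\emph{Class 3: case (ii) holds with $q_2\ne0$.} Then $|q_2|\ge c$, and \eqref{reson} gives $\tau=-bq_1/q_2+O(L)$. Since $b\ge\delta_0/6$, it follows that $R\le b+\tau\le CQb$. By \eqref{tube} and \eqref{once}, the levels with a given $K$ have measure at most $CLQ^2/R^2$.

It remains to count the $K$ which occur. From \eqref{dn} and $|n_2|\le6b$ we get
$$
p=-\tau n_2/b+O(L)=n_2q_1/q_2+O(L).
$$
The second inequality in \eqref{reson} now yields
$$
\Bigl|\frac{q_1^2+q_2^2}{q_2}\,n_2+q_3n_3\Bigr|\le CQ^2 .
$$
Thus $K$ lies in a strip of width $O(Q^2)$ which depends only on $q$. This leaves $O(Q^2R)$ values of $K$ for each of the $O(Q^3)$ vectors $q$. So this class has measure at most $CQ^8/R$.

\medskip
\noindent\emph{Class 4: case (ii) holds with $q_2=0$.} Here $q_1\ne0$, since otherwise \eqref{reson} would give $|n_3|\le Q^2/\ell$. As $q_1$ is an integer, $b\le L$ and $|n_2|\le6L$. Hence $\tau\ge R/2$, and \eqref{dn} gives
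\begin{equation}\label{c4}
b|p|=\tau|n_2|\,(1+O(L/R)),\qquad p^2+n_3^2=\tau^2+O(L^2).
\end{equation}
In particular $|p|\ge cR/L>Q^2$, so \eqref{reson} forces $q_3\ne0$ and $n_3=-pq_1/q_3+O(Q^2)$. Since $|n_3|\le3R$, we obtain $p^2|q|^2/q_3^2=\tau^2+O(Q^2R)$. Together with \eqref{c4} this gives
$$
b=\frac{|n_2|\,|q|}{|q_3|}\,\bigl(1+O(Q^2/R)\bigr).
$$
There are $O(Q^3)$ pairs $(n_2,q)$. So this class has measure at most $CQ^5/R$.

\medskip
Altogether $\nu(I_R)\le C(L^{-1}\log R+Q^8/R)$. Since $L=R^{\sigma/30}$ and $Q^8/R=R^{-1/5}$, this proves \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{pr-res}}\label{ss-res}

Let $\xi$ be one of the roots, and let $\beta_\infty\ne0$ be given by Corollary \ref{cor-cont}. The sets $\cN_L$ now refer to $(\xi(\tau),\tau)$. Fix $L$ and let $\tau\to\infty$; the constants below may depend on $L$ and $\xi$. By \eqref{size} and \eqref{dn}, every $n\in\cN_L$ satisfies
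\begin{equation}\label{asym}
n_2=O(1),\qquad p=-\tau n_2/\beta+O(1),\qquad p^2+n_3^2=\tau^2+O(1).
\end{equation}
These relations leave boundedly many choices for $n_2$, then for $p$, then for $n_3$. Hence
\begin{equation}\label{card}
\#\cN_L=O(1).
\end{equation}

\noindent\emph{Step 1: separation of the planes $n_2=\mathrm{const}$.} We show that the set of $\tau\in[T,2T]$ for which $\cN_L$ contains two points $n,n'$ with $n_2\ne n_2'$ has measure $o(T)$ as $T\to\infty$.

By \eqref{asym} we may fix $n_2$ and $n_2'$. By (G2), $|n_2|\ne|n_2'|$, so we may suppose that $|n_2'|\ne|\beta_\infty|$. Let $\tau$ vary in an interval $Y\subset[T,2T]$ of length one. From \eqref{asym},
\begin{equation}\label{pair}
\frac{\tau^2-n_3^2}{n_2^2}=\frac{\tau^2}{\beta^2}+O(T)=\frac{\tau^2-n_3'^2}{n_2'^2}+O(T).
\end{equation}
The first equality gives $n_3^2/\tau^2=1-n_2^2/\beta_\infty^2+o(1)$. So only $o(T)$ values of $n_3$ occur for $\tau\in Y$. In the same way $|n_3'|\ge cT$, because $|n_2'|\ne|\beta_\infty|$. Given $Y$ and $n_3$, relation \eqref{pair} determines $n_3'^2$ up to $O(T)$, and thus leaves $O(1)$ values of $n_3'$.

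Now fix a pair $(n_3,n_3')$ which occurs, and put
$$
f(\tau):=s\sqrt{\tau^2-n_3^2}-s'\sqrt{\tau^2-n_3'^2},\qquad\tau\in Y,
$$
where $s$ and $s'$ are the signs of $-n_2/\beta_\infty$ and $-n_2'/\beta_\infty$. By \eqref{pair}, both square roots are of order $T$ on $Y$, and
$$
f'(\tau)=\beta_\infty(1/n_2'-1/n_2)+o(1).
$$
Whenever this pair occurs, $f(\tau)=p-p'+O(1/T)$ by \eqref{asym}, and $p-p'$ is an integer. As $|f'|$ is bounded above and below, this happens on a subset of $Y$ of measure $O(1/T)$. There are $o(T)$ pairs, so the total measure in $Y$ is $o(1)$, uniformly in $Y$. This proves the assertion.

We apply it with $L=j$ to each of $\xi_1,\dots,\xi_r$. We obtain times $\tau_j\to\infty$ such that, for each root, all the points of $\cN_j$ at time $\tau_j$ have the same coordinate $n_2$. From now on we treat one root at a time, and we pass to subsequences freely. Since $\cN_M\ne\emptyset$, the common value $n_2$ is bounded, and we may take it independent of $j$. We write $A_j$ for $D+U$ at $(\xi(\tau_j),\tau_j)$.

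\medskip
\noindent\emph{Step 2: limit operators.} Let $n=n^j\in\Lambda_k$ be a sequence along which $d_n$ is bounded. Passing to a subsequence, we may assume that
$$
d_n\to d,\qquad \zeta_n/\tau_j\to(\omega_1,i,\omega_3),
$$
and that $\zeta_n\cdot q$ converges in $\C\cup\{\infty\}$ for each $q\in\Lambda$. We then call the sequence \emph{resonant}. By \eqref{asym},
\begin{equation}\label{omega}
\omega_1=-n_2/\beta_\infty\neq0,\qquad \omega_1^2+\omega_3^2=1 .
\end{equation}
Let $G$ be the set of $q\in\Lambda$ for which $\zeta_n\cdot q$ has a finite limit. Such a $q$ satisfies $q_2=0$ and $\omega_1q_1+\omega_3q_3=0$. So either $G=\{0\}$, or $G=\Z q$ for a primitive vector $q$. In the first case let $h:=0$, acting in $l^2(G)=\C$. In the second let $\kappa:=\lim\zeta_n\cdot q$ and $h:=h_q(\kappa)$, acting in $l^2(G)=l^2(\Z)$. Note that
\begin{equation}\label{imk}
\im\kappa=\beta_\infty q_1 .
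\end{equation}

All the eigenvalues of $h$ are algebraically simple. This is clear if $G=\{0\}$. If $q_1=0$, we may take $q=(0,0,\ell)$. Then $n_3$ is eventually constant, and $\kappa=\ell n_3\notin\Sigma_q$ by (G1). If $q_1\ne0$, then $q_3\ne0$ and $|\omega_1|=|q_3|/|q|$. So \eqref{omega} and \eqref{imk} give $|\im\kappa|=|n_2q_1|\,|q|/|q_3|$, and $\kappa\notin\Sigma_q$ by (G3).

Let $\psi_j\in\ker A_j$ be unit vectors, and let $\phi\in l^2(\Lambda)$ be a weak limit of the translates $\psi_j(n^j+\cdot)$. For $q'\in\Lambda$ we have $d_{n+q'}=d_n+2\zeta_n\cdot q'+|q'|^2$, which tends to infinity if $q'\notin G$. So $\phi$ vanishes outside $G$, by \eqref{tail}. The operator $U$ is bounded and commutes with translations. Passing to the limit in $A_j\psi_j=0$ at the points of $G$, we find
$$
(h+d)\phi=0 .
$$
Likewise, weak limits of translated unit vectors of $\ker A_j^*$ belong to $\ker(h+d)^*$. We call the resonant sequence \emph{singular} if $h+d$ is not invertible. In that case both kernels have dimension one. They are not orthogonal to each other, because $-d$ is an algebraically simple eigenvalue of $h$.

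\medskip
\noindent\emph{Step 3: two singular sequences cannot move apart.} Suppose that $n$ and $n'$ are singular and that $|n-n'|\to\infty$. We mark with a prime the limits attached to $n'$. By Step 1, $n_2=n_2'$ for large $j$. With $m:=n_1'-n_1\in\Z$ we then have
$$
d_{n'}-d_n=2m(p+i\beta)+m^2+(n_3'-n_3)(n_3'+n_3).
$$
The imaginary part shows that $m$ is bounded, so we may take it constant. Hence $|n_3'-n_3|\to\infty$, and
\begin{equation}\label{star}
\im(d'-d)=2m\beta_\infty,\qquad 2mp+(n_3'-n_3)(n_3'+n_3)=O(1).
\end{equation}
The sum $n_3+n_3'$ stays in a fixed coset of $\ell\Z$, which does not meet $\ell\Q$ by (G1). In particular it stays away from $0$, and \eqref{star} implies $m\ne0$.

Thus one of $d$ and $d'$ is not real, and by symmetry we may suppose that it is $d$. Then $h$ has a non-real eigenvalue, so $G=\Z q$ and $\kappa\notin\R$. By \eqref{imk}, $q_1\ne0$. Consequently
$$
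\omega_3\ne0,\qquad \omega_1/\omega_3=-q_3/q_1\in\ell\Q .
$$
By \eqref{omega}, $\omega_3'=\pm\omega_3$. We divide the second relation in \eqref{star} by $\tau_j$. If $\omega_3'=\omega_3$, we find that $n_3'-n_3$ is bounded, a contradiction. If $\omega_3'=-\omega_3$, we find that $n_3+n_3'\to m\omega_1/\omega_3\in\ell\Q$. This is impossible too, since the coset above is closed and does not meet $\ell\Q$.

\medskip
\noindent\emph{Step 4: conclusion.} Take unit vectors $\psi_j\in\ker A_j$. By \eqref{tail} and \eqref{card}, there are points $n^j\in\cN_{2M}$ with $|\psi_j(n^j)|\ge c$. By Step 2 a subsequence of $(n^j)$ is singular. We fix it.

Let $\varphi_j$ be any unit vectors, all in $\ker A_j$ or all in $\ker A_j^*$. We claim that the translates $\varphi_j(n^j+\cdot)$ form a precompact set in $l^2(\Lambda)$. If not, there are $\theta>0$, a subsequence, and radii $r_j\to\infty$ such that the restriction of $\varphi_j$ to $\{|n-n^j|>r_j\}$ has norm at least $\theta$. Apply \eqref{tail} and \eqref{card} with $L=2M/\theta$. We get points $n'^j\in\cN_L$ with $|n'^j-n^j|>r_j$, at which $|\varphi_j|$ is bounded below. A subsequence of $(n'^j)$ is singular, which contradicts Step 3.

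It follows that $\dim\ker A_j=1$ for large $j$. Otherwise we would obtain two orthonormal vectors in $\ker(h+d)$. As the index is zero, $\ker A_j^*$ is spanned by one unit vector $\psi_j^*$. Along a subsequence, the translates of $\psi_j$ and $\psi_j^*$ converge in norm to unit vectors $\phi$ and $\phi^*$, and $\langle\phi,\phi^*\rangle\ne0$ by Step 2.

Finally, $\tau_j^{-1}\partial_\xi A$ is the multiplication by $2(n_1+\xi)/\tau_j$. After translation by $n^j$, this multiplier converges pointwise to $2\omega_1$. By \eqref{dn} it is bounded by $C(1+|d_n|/\tau_j)$, and $\|D\psi_j\|\le M$. Therefore
$$
\tau_j^{-1}\langle\partial_\xi A\,\psi_j,\psi_j^*\rangle\longrightarrow2\omega_1\langle\phi,\phi^*\rangle\ne0 .
$$
By \eqref{rk1}, the root is simple for large $j$, and its residue is $O(1/\tau_j)$. We extract subsequences in this way for $\xi_1,\dots,\xi_r$ in turn. \qed

\section{Guided states and spectral type: proofs of Theorems \ref{thm-a} and \ref{thm-b}}\label{sec-proofs}

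The energy is no longer fixed. We call $(k,E)\in\R^2\times\R$ \emph{regular} if all the real roots at $(k,E)$ are simple.

\subsection{Proof of Theorem \ref{thm-a}}

\begin{lemma}\label{lm-reg}
The set of points which are not regular is thin.
\end{lemma}

\begin{proof}
Let $(k^0,E^0)$ be real. For $\xi=\frac12+i\beta$ and $\tau=0$, \eqref{dn} gives $|d_n|\ge|\beta|$. So $A(\xi,k^0,E^0)$ is invertible for large $\beta$. By the analytic Fredholm theorem, there are finitely many real roots modulo $\Z$.

Near each of them we apply the Weierstrass preparation theorem to a local determinant. We get a polynomial in $\xi$ whose coefficients are holomorphic in $(k,E)$. For real $(k,E)$ in a small neighborhood $B\times I$ of $(k^0,E^0)$, the zeros of these polynomials are roots, with the same multiplicities. They include all the real roots modulo $\Z$.

Let $f$ be the squared modulus of the product of the discriminants. It is real analytic and vanishes at the non-regular points of $B\times I$. For each $E\in I$, the disc $B$ contains an admissible $k$, and $f(k,E)\ne0$ by Proposition \ref{pr-inv}(a). Countably many such sets $B\times I$ cover $\R^3$.
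\end{proof}

\begin{lemma}\label{lm-lap}
Let $(k^0,E^0)$ be regular. In a complex neighborhood of this point there is a holomorphic function $\Gamma_+$, with compact values, which equals $\Gamma$ for real $k$ and $\im E>0$. In a real neighborhood of the point, the set where $1+J\Gamma_+$ is not invertible is thin.
\end{lemma}

\begin{proof}
The real roots at $(k^0,E^0)$, taken modulo $\Z$, extend to holomorphic functions $\xi_a(k,E)$. Choose $\gamma>0$ such that no root at $(k^0,E^0)$ satisfies $0<|\im\xi|\le\gamma$. In a small polydisc around $(k^0,E^0)$, the $\xi_a$ are the only roots with $|\im\xi|\le\gamma$, and they satisfy $|\im\xi_a|<\gamma$.

If $k$ is real and $\im E>0$, there is no real root, because $\im\langle Au,u\rangle=-\im E\,\langle\eps_0u,u\rangle$ for real $\xi$. So each $\im\xi_a$ has a constant sign on this connected part of the polydisc. Define
$$
\Gamma_+(k,E):=\int_{i\gamma}^{1+i\gamma}\cR(\xi,k,E)\,d\xi+2\pi i\sum_a\Res_{\xi=\xi_a(k,E)}\cR(\xi,k,E),
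$$
where the sum runs over those $a$ for which this sign is positive. This function is holomorphic in the polydisc. By \eqref{int} and the residue theorem, it extends $\Gamma$.

Let $f$ be the squared modulus of a local determinant of $1+J\Gamma_+$, on a small real neighborhood $B\times I$. Given $E\in I$, choose an admissible $k\in B$. Then $z\mapsto\Gamma_+((z,k_3),E)$ is a branch at $k_2$. By Proposition \ref{pr-inv}(b), applied with real $z$, the function $f(\cdot,E)$ does not vanish identically.
\end{proof}

Cover the set of regular points by countably many real neighborhoods as in Lemma \ref{lm-lap}. Let $Z$ be the union of the corresponding thin sets and of the set of non-regular points. Then $Z$ is thin. If $(k,E)\notin Z$, \eqref{res} shows that $\Gamma_+(1+J\Gamma_+)^{-1}$ is the required extension of $WL^{-1}W$.

Let $\varphi\in\cH$ and $u:=\eps^{-1}W\varphi$. Such vectors $u$ are dense, and
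$$
\langle(H(k)-\lambda)^{-1}u,u\rangle_{L^2(\eps\,dx)}=\langle WL(k,\lambda)^{-1}W\varphi,\varphi\rangle_{\cH},\qquad\im\lambda>0 .
$$
By Stone's formula we deduce that
\begin{equation}\label{ac}
(k,E)\notin Z\ \Longrightarrow\ H(k)\mbox{ has no singular spectrum in a neighborhood of }E .
\end{equation}
In particular $\mathcal C(E)\times\{E\}\subset Z$.

Let $f$ be one of the real analytic functions which define $Z$. At each of its zeros, $f$ vanishes to finite order in $k$. So $Z$ is covered by countably many sets $\{\partial_k^\alpha f=0,\ \nabla_k\partial_k^\alpha f\ne0\}$. By the implicit function theorem, it is covered by countably many real analytic graphs
\begin{equation}\label{graphs}
k_2=\vartheta(k_3,E)\qquad\mbox{or}\qquad k_3=\vartheta(k_2,E).
\end{equation}
Fixing $E$ gives the last assertion of the theorem. \qed

\subsection{Proof of Theorem \ref{thm-b}}

This last step follows \cite[\S\S 6--7]{FK}. Let $N\subset\R$ be a Borel set of measure zero. The set $\R\times N$ is null in $\R^2$, and smooth maps from open subsets of $\R^2$ to $\R^2$ send null sets to null sets. Applying this to the graphs \eqref{graphs}, we see that
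$$
\{k\in\R^2:\ (k,E)\in Z\mbox{ for some }E\in N\}
$$
has measure zero. For every other $k$, \eqref{ac} applies at each point of $N$, and so $\mathbf 1_N(H(k))=0$. Integrating in $k$, we obtain $\mathbf 1_N(H)=0$. \qed

\subsection{Proof of Corollary \ref{cor}}

(i) The map $u\mapsto g^{1/2}u$ is unitary from $L^2(\R^3)$ onto $L^2(\R^3,g^{-1}dx)$. It transforms the operator into $g\,(-\Delta+\tilde V)$, where $\tilde V:=V/g+g^{-1/2}\Delta g^{1/2}$. The coefficients $1/g$ and $\tilde V$ satisfy (A1) and (A2), with periodic parts given by the same formulas in $g_0$ and $V_0$. So Theorem \ref{thm-b} applies.

(ii) Extend $\eps_1$ and $V_1$ from $\{x_1>0\}$ as even functions of $x_1$. The Dirichlet and Neumann operators are unitarily equivalent to the restrictions of the resulting operator $H$ to odd and to even functions. \qed

\appendix

\section{Proof of Lemma \ref{lm-dich}}\label{app-a}

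The points of $\cN_L$ lie close to a circle. As in Zygmund's $L^4$ estimate \cite{Zy}, we use that a circle has at most two chords equal to a given vector.

Let $\eta:=(\beta,\tau,0)$. Suppose that $n$ and $n+q$ belong to $\cN_L$, with $q\ne0$, and put $w:=(p,n_2,n_3)+q/2$. Then
$$
\frac{d_{n+q}-d_n}2=w\cdot q+i\,q\cdot\eta,\qquad
\frac{d_{n+q}+d_n}2=|w|^2+\frac{|q|^2}4-\rho^2-\mu+2i\,w\cdot\eta,
$$
and both numbers have modulus at most $L$. If this happens with $|q|\le Q$, the first identity gives \eqref{reson}, since $L+Q^2/2\le Q^2$. We may therefore assume that it happens only with $|q|>Q$.

Fix such a $q$. Since $|q\cdot\eta|\le L$ and $|\eta|\ge R$, the cosine of the angle between $q$ and $\eta$ is at most $1/2$ in modulus. The bounds on $w\cdot q$ and $w\cdot\eta$ then show that the projection of $w$ on the plane spanned by $q$ and $\eta$ is $O(L)$. So the square of the remaining component of $w$ equals $\rho^2+\mu-|q|^2/4+O(L^2)$. Hence $w$ lies in the union of two balls of radius $O(L)$, and at most $CL^3$ points $n$ correspond to $q$.

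As $\hat U(0)=0$ and $U\in H^\sigma(\T)$, the Hilbert--Schmidt norm of $P_LUP_L$ satisfies
$$
\|P_LUP_L\|_{HS}^2\le CL^3\sum_{|q|>Q}|\hat U(q)|^2\le CL^3Q^{-2\sigma}=CL^{-3}.
$$
Let $\psi$ be a unit vector in $\ker(D+U)$. By \eqref{tail}, $\|P_L\psi\|\ge1/2$ for large $R$, and
$$
\frac12\min_{n\in\cN_L}|d_n|\le\|P_LD\psi\|=\|P_LU\psi\|\le\|P_LUP_L\|+\frac{M^2}L\le\frac CL .
$$
This is case (i). \qed

\section{Proof of Lemma \ref{lm-hill}}\label{app-b}

Let $v(t):=\sum_j\hat U(jq)e^{ij|q|t}$. This function is real, locally square integrable, and has period $T:=2\pi/|q|$. By Fourier series, $h_q(\kappa)+\kappa^2/|q|^2$ is the operator $(-i\,d/dt+\kappa/|q|)^2+v$ on $\R/T\Z$. It is similar to $-d^2/dt^2+v$ on $(0,T)$ with the boundary conditions
$$
(y(T),y'(T))=e^{iT\kappa/|q|}\,(y(0),y'(0)).
$$
The algebraic multiplicity of an eigenvalue of a two-point boundary problem equals its order as a zero of the characteristic determinant \cite[\S 2]{N}. Up to a nonzero factor, this determinant is here
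$$
\mathcal D(\lambda)-2\cos(T\kappa/|q|),
$$
where $\mathcal D(\lambda)$ is the trace of the monodromy matrix. The function $\mathcal D$ is entire and not constant, so it has countably many critical values. We take for $\Sigma_q$ the set of $\kappa$ such that $2\cos(T\kappa/|q|)$ is one of them. \qed

\end{document}
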